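# Spherical Components of Hilbert Schemes of Curves in Flag Varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X=G/P$ be a complex flag variety of arbitrary Picard rank. Among the components of the Hilbert scheme of $X$ whose general point is an integral curve, of any degree and genus, we determine the spherical ones. They are smooth, and we compute their weight lattices, spherical roots and colored fans. The classification rests on a formula for the complexity of the space of pointed rational curves of any class on $X$.

## 1 Introduction

Let $G$ be a simply connected complex semisimple group, $B$ a Borel subgroup, and $X=G/P$ a flag variety. The group $G$ acts on each irreducible component of the Hilbert scheme of $X$. A normal component is *spherical* if it has a dense $B$-orbit. It then has finitely many $G$-orbits, and Luna–Vust theory describes it by a colored fan.

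Spherical spaces of curves have been found in low degree. The following results are closest to ours.

- Landsberg and Manivel [LM] described the spaces of lines on $X$. Each has at most two orbits.
- Corniani and Massarenti [CM] showed that the space of conics in $LG(2,4)$ is spherical.
- For adjoint varieties not of type $A$ or $C$, Kwon [Kw] proved that the normalized component of smooth conics is spherical, and computed its colored fan.
- In Picard rank one, Kwon and Perrin [KP] proved that the space of lines is always spherical, and that the Hilbert scheme of conics is spherical exactly when $P$ corresponds to a long root. They also computed its rank, and proved that it is smooth and irreducible (see also [CHK]).
- Bärligea [Bä] found dense $\operatorname{Aut}(X)$-orbits in spaces of stable maps of minimal degrees.

We treat all flag varieties and all curve classes. Let $L$ be a Levi subgroup of $P$, with positive roots $R_L^+$, and let $I$ be the set of simple roots outside $L$. An effective curve class can be written $d=\sum_{\alpha\in I}d_\alpha\alpha^\vee$ with $d_\alpha\ge 0$. Its *degree* and *height* are
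$$|d|=\sum_\alpha d_\alpha,\qquad h(d)=\max\{-\langle\delta,d\rangle:\delta\in R_L^+\cup\{0\}\}.$$

**Main Theorem** (Theorems 3.3–3.5, Proposition 4.4). *Let $\mathbf H$ be an irreducible component of $\operatorname{Hilb}(X)$ whose general point is an integral curve $C$ of class $d$. Then $\mathbf H$ has a dense $B$-orbit if and only if $C$ is smooth and rational and one of the following holds, with $\alpha,\alpha',\alpha''\in I$ distinct:*

1. *$d=\alpha^\vee$;*
2. *$d=2\alpha^\vee$ and $h(d)\le 2$;*
3. *$d=\alpha^\vee+\alpha'^\vee$, and $h(\alpha^\vee)$, $h(\alpha'^\vee)$ are not both equal to $3$;*
4. *$d=\alpha^\vee+\alpha'^\vee+\alpha''^\vee$ and $h(d)\le2$.*

*In these cases $\mathbf H$ is a smooth connected component of $\operatorname{Hilb}(X)$. Its weight lattice, spherical roots and colored fan are given by Table 1 and Theorem 3.5.*

The exception in (3) requires two factors of $X$ that are quadrics $Q^5$ acted on by $G_2$, so it never occurs for simple $G$. In Picard rank one, the sphericality criteria (1) and (2) are those of [KP]. For the adjoint varieties of [Kw], our fans are the ones found there.

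To prove the theorem, we describe a rational curve by its principal parts at the points where it leaves the open cell of $X$. Principal parts go back to [Gr, BHMM], and the same principle is the factorization property of zastava spaces [BFGM]. Keeping track of the action of $B$, we obtain a formula for the complexity in every degree. The fans are read off from the normal spaces to closed orbits. Those normal spaces were used to test sphericality of conics in [KP].

As applications, we obtain wonderful varieties in types $A$ and $C$, count orbits, and describe the normalized Chow varieties.

Section 2 collects background, and Section 3 states the results in full. Section 4 proves the complexity formula, the classification and smoothness. Section 5 computes the fans, and Section 6 gives the applications.

## 2 Preliminaries

We work over $\mathbb C$ and number simple roots as in Bourbaki.

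### 2.1 Flag Varieties

Fix a maximal torus $T\subset B$, with simple roots $S$ and opposite Borel subgroup $B^-$. We take $P\supset B^-$ and $L\supset T$, and write $S_L=S\setminus I$. Let $U\subset B$ be the unipotent radical of the parabolic subgroup opposite to $P$, so that $B=U\rtimes B_L$.

Let $o\in X$ be the base point. The open cell $U\cdot o\simeq U$ is the complement of the Schubert divisors $D_\alpha$, $\alpha\in I$, which are $LU$-stable. The irreducible $B^-$-stable curves are the lines $\ell_\alpha=\overline{\exp(\mathfrak g_\alpha)\cdot o}$. We denote the class of $\ell_\alpha$ by $\alpha^\vee$, so that $d_\alpha=D_\alpha\cdot d$.

The bundle $\mathcal O(D_\alpha)$ embeds the lines of class $\alpha^\vee$ and contracts the lines of the other classes. Hence concurrent lines of distinct classes have independent tangent directions. Also, a map $\mathbb P^1\to X$ with some $d_\alpha=1$ is an embedding.

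### 2.2 Lines

For $\delta\in R_L^+$ put $k_\alpha(\delta)=-\langle\delta,\alpha^\vee\rangle\ge0$. Let $\mathcal K_\alpha$ be the scheme of lines of class $\alpha^\vee$ through $o$.

**Lemma 2.1.** *The normal bundle $\mathcal N$ of $\ell_\alpha$ is a sum of copies of $\mathcal O$ and $\mathcal O(1)$. The scheme $\mathcal K_\alpha$ is smooth, projective and irreducible. Its tangent space $H^0(\mathcal N(-o))$ at $\ell_\alpha$ has weights*
$$\delta+j\alpha\qquad(\delta\in R_L^+,\ 0\le j<k_\alpha(\delta)).$$
*The Levi subgroup of $\operatorname{Stab}_G(\ell_\alpha)$ has simple roots $\{\alpha\}\cup\{\gamma\in S_L:\gamma\perp\alpha\}$.*

*Proof.* The bundle $TX|_{\ell_\alpha}$ is homogeneous under the $SL_2$ of $\alpha$, with fiber $\mathfrak g/\mathfrak p$. It splits according to the $\alpha$-strings of roots. The root $\alpha$ gives $T\ell_\alpha$, and a string disjoint from $\mathfrak p$ gives a trivial bundle.

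A string lying partly in $\mathfrak p$ has the form $\delta,\delta+\alpha,\dots,\delta+k\alpha$, with $\delta\in R_L^+$ and $k=k_\alpha(\delta)$, and only $\delta$ lies in $\mathfrak p$. It gives $(S^k\mathbb C^2\otimes\mathcal O)/\mathcal O(-k)\simeq\mathcal O(1)^k$. Differentiating at $o$ shows that the sections vanishing at $o$ have weights $\delta,\dots,\delta+(k-1)\alpha$.

Every line has globally generated normal bundle, so $\mathcal K_\alpha$ is smooth. It is projective with a single $B^-$-fixed point, hence connected. Finally, a simple reflection preserves $\ell_\alpha$ exactly when it preserves $\{o,s_\alpha o\}$, which gives the last assertion. ∎

### 2.3 Luna–Vust Theory

In this subsection $G$ may be any connected reductive group. The *complexity* of a $G$-variety $Y$ is $c_G(Y)=\operatorname{trdeg}\mathbb C(Y)^B$. It vanishes exactly when $B$ has a dense orbit.

Let $Y$ be spherical, and let $\Lambda$ be the lattice of weights of rational $B$-eigenfunctions. A valuation of $\mathbb C(Y)$ defines a vector in $\operatorname{Hom}(\Lambda,\mathbb Q)$. We write $\rho(D)$ for the vector of a prime divisor $D$. The $G$-invariant valuations form the cone
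$$\mathcal V=\{v:\langle v,\sigma\rangle\le0\text{ for all }\sigma\in\Sigma\},$$
where the *spherical roots* $\Sigma$ are linearly independent primitive elements of $\Lambda$ lying in $\mathbb Q_{\ge0}S$.

A *color* is a $B$-stable prime divisor that is not $G$-stable. A simple root $\gamma$ *moves* it if it is not stable under the minimal parabolic subgroup $P_\gamma\supset B$. The *colored cone* of an orbit consists of the cone generated by the $B$-stable prime divisors containing the orbit, together with the colors among them. These colored cones form the *colored fan*.

We use the following standard facts [Kn1, Lu2, Ti].

- **(S1)** The colored fan consists of those faces of the colored cones of closed orbits whose relative interior meets $\mathcal V$. Its members correspond bijectively to the orbits. If $Y$ is complete, they cover $\mathcal V$.
- **(S2)** If a simple root $\gamma$ moves two distinct colors, then $\gamma\in\Sigma$, and $\langle\rho(D),\gamma\rangle=1$ for both of them.
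- **(S3)** If the support of a spherical root consists of two orthogonal simple roots, their coroots agree on $\Lambda$.
- **(S4)** If a $G$-stable prime divisor $D$ contains a $G$-stable subvariety $Y'$, then $\rho(D)$ vanishes on the weight lattice of $Y'$.
- **(S5)** Invariant valuations extend to invariant valuations along dominant equivariant rational maps. This holds without sphericality.

Now let $Y$ be any smooth quasi-projective $G$-variety, and let $z\in Y$ be fixed by $B^-$. Let $M_z\supset T$ be the Levi subgroup of $G_z$, with simple roots $S_z$. Let $U_z$ be the unipotent radical of the parabolic subgroup opposite to $G_z$, and put $V_z=T_zY/T_z(Gz)$.

If the $M_z$-module $V_z$ is spherical, its Borel eigenpolynomials are the monomials in certain irreducible homogeneous polynomials $f_\sigma$, whose weights $-\sigma$ are linearly independent. We call these $\sigma$ the *basic weights*, and denote their set by $\Omega_z$.

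**Lemma 2.2.** *We have $c_G(Y)=c_{M_z}(V_z)$. If this number is zero, then:*

1. *$\Omega_z$ is a basis of $\Lambda$.*
2. *The $B$-stable prime divisors containing $Gz$ can be indexed as $\mathcal D_\sigma$, $\sigma\in\Omega_z$, so that the vectors $v_\sigma=\rho(\mathcal D_\sigma)$ form the basis dual to $-\Omega_z$.*
3. *$\mathcal D_\sigma$ is $G$-stable if and only if $\sigma\perp S_z$ and $v_\sigma\in\mathcal V$.*

*Proof.* By the local structure theorem [BLV], there is an affine $M_z$-stable subvariety $Z\ni z$ such that $U_z\times Z\to Y$ is an open immersion. There is an equivariant map $Z\to T_zZ\simeq V_z$ that is étale at $z$, so the complexities agree.

If they vanish, then $Z\simeq V_z$ by Luna's slice theorem [Lu1]. This gives (1) and (2), with $\mathcal D_\sigma$ the closure of $U_z\times\{f_\sigma=0\}$.

The divisor $\mathcal D_\sigma$ is $M_z$-stable exactly when $\sigma\perp S_z$, so the conditions in (3) are necessary. Conversely, suppose that $\sigma\perp S_z$ and that $\gamma$ moves $\mathcal D_\sigma$. Then $\gamma\notin S_z$. The affine chart $U_z\times Z$ meets $Gz$ in its open cell, so the chart is not $P_\gamma$-stable. Hence $\gamma$ also moves a divisor in its complement. By (S2), $v_\sigma\notin\mathcal V$. ∎

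We need one source of inequalities for $\mathcal V$. Let $Y$ be a closed $G$-stable subvariety of a product of projectivized $G$-modules. Suppose that $E_\lambda,E_\mu,E_\nu$ are simple homogeneous submodules of its multihomogeneous coordinate ring, with the indicated highest weights, and that $E_\nu\subset E_\lambda E_\mu$. Then $\lambda+\mu-\nu$ is called a *tail* of $Y$.

**Lemma 2.3.** *If $Y$ has a dense $B$-orbit, every invariant valuation of $\mathbb C(Y)$ is nonpositive on the tails of $Y$ and on those of its closed $G$-stable subvarieties.*

*Proof.* Tails of a subvariety are tails of $Y$, by complete reducibility. Extend the valuation $v$ to the multicone by (S5). It is constant on the nonzero vectors of each simple submodule. Hence highest weight vectors satisfy $v(f_\lambda f_\mu/f_\nu)\le0$. ∎

## 3 Types of Curve Classes

Fix an effective class $d\ne0$, with support $I_d=\{\alpha:d_\alpha>0\}$. We call $d$ *multiplicity-free* if all $d_\alpha\le1$. Let $M\subset L$ be the Levi subgroup containing $T$ with simple roots
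$$S_M=\{\gamma\in S_L:\gamma\perp I_d\}.$$

Following [LM], call $\alpha\in I$ *exposed* if $h(\alpha^\vee)\ge2$. Equivalently, $\alpha$ is short and is adjacent to a connected component of $S_L$ containing a long simple root. That component is unique. If $\lambda$ is its long simple root nearest to $\alpha$, put
$$\varepsilon_\alpha=\alpha+\lambda+2\cdot(\text{sum of the simple roots strictly between $\alpha$ and $\lambda$}).$$
If distinct $\alpha,\alpha'\in I$ are adjacent to the same component of $S_L$, let $\pi_{\alpha\alpha'}$ be the sum of the simple roots strictly between them. Let $\Pi_d$ be the set of all $\varepsilon_\alpha$ and $\pi_{\alpha\alpha'}$ that are defined, with $\alpha,\alpha'\in I_d$.

For $d=2\alpha^\vee$, the condition $h(d)\le2$ says that $\alpha$ is not exposed. In that case let $N(\alpha)$ be the set of neighbors of $\alpha$ in $S_L$. They lie in distinct components of $S_L$.

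For $a\in N(\alpha)$, let $W_a$ be the sum of the positive root spaces of $L$ whose roots involve $a$. The coefficient of $a$ in these roots is $1$, so $W_a$ is the tangent space of a Hermitian symmetric space. Put $\gamma_{a,1}=a$, and let $\gamma_{a,i+1}$ be the lowest root of $W_a$ strongly orthogonal to $\gamma_{a,1},\dots,\gamma_{a,i}$. The sequence ends at some index $r_a$. Put $\mu_{a,i}=\gamma_{a,1}+\dots+\gamma_{a,i}$.

**Theorem 3.1** ([Sc]; see also the tables in [Kn2]). *The $M$-module $W_a$ is spherical. Its basic weights are the $\mu_{a,i}$, and the corresponding polynomial $f_{a,i}$ has degree $i$. Its spherical roots are $\gamma_{a,i+1}-\gamma_{a,i}$, $1\le i<r_a$.*

### 3.1 Statement of Main Theorems

Let $\mathcal M_{0,m}(X,d)$ be the moduli space of maps $\mathbb P^1\to X$ of class $d$ with $m$ distinct marked points. It is irreducible [KiP].

Let $\widehat{\mathcal K}_\alpha$ be the total space of the line bundle on $\mathcal K_\alpha$ with fiber $T_o\ell$ at $\ell$, and put $Y_d=\prod_\alpha\widehat{\mathcal K}_\alpha^{\,d_\alpha}$. Let $V_d$ be the normal space to the $L$-orbit of the point of $Y_d$ with coordinates $(\ell_\alpha,0)$. By Lemma 2.1, it is the $M$-module with character
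$$\sum_{\alpha\in I}d_\alpha\Big(e^\alpha+\sum_{\delta\in R_L^+}\ \sum_{0\le j<k_\alpha(\delta)}e^{\delta+j\alpha}\Big)-\sum_{\delta\in R_L^+,\ \langle\delta,d\rangle<0}e^\delta.\tag{1}$$
If $|d|\le2$, let $\mathbb C^\times$ act on the fibers of the first line bundle with weight $1$, and on those of the second, if present, with weight $-1$.

**Theorem 3.2.** *Put $n=|d|+m$. Then*
$$c_G(\mathcal M_{0,m}(X,d))=\begin{cases}n-3+c_M(V_d)&\text{if }n\ge3,\\ c_{M\times\mathbb C^\times}(V_d)&\text{if }n=2.\end{cases}$$

For example, on the full flag variety the complexity is $2|d|-|I_d|+m-3$ whenever $n\ge3$.

**Theorem 3.3.** *The space $\mathcal M_{0,m}(X,d)$ has a dense $B$-orbit exactly in the following cases:*

- *$|d|=1$ and $m\le1$;*
- *$d=2\alpha^\vee$, $m=0$ and $h(d)\le2$;*
- *$d=\alpha^\vee+\alpha'^\vee$ with $\alpha\ne\alpha'$, $m=0$, and $h(\alpha^\vee),h(\alpha'^\vee)$ are not both $3$;*
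- *$d$ is multiplicity-free, $|d|+m=3$ and $h(d)\le2$.*

Let $\mathbf H_d$ be the open and closed subscheme of $\operatorname{Hilb}(X)$ parametrizing one-dimensional subschemes $C$ of class $d$ with $\chi(\mathcal O_C)=1$.

**Theorem 3.4.** *Let $d$ be one of the classes (1)–(4) of the Main Theorem. If $d=2\alpha^\vee$ and $N(\alpha)=\emptyset$, then $\mathbf H_d$ is empty. Otherwise $\mathbf H_d$ is smooth and irreducible, and its general point is a smooth rational curve. Its $B^-$-fixed points are as follows.*

- *If $d$ is multiplicity-free, the only one is $z=\bigcup_{\alpha\in I_d}\ell_\alpha$. Here $S_z=S_M\cup\{\alpha\}$ if $d=\alpha^\vee$, and $S_z=S_M$ otherwise.*
- *If $d=2\alpha^\vee$, they are double lines $z_b$ indexed by $b\in N(\alpha)$. Here $S_{z_b}=\{\alpha\}\cup\{\gamma\in S_M:\gamma\perp b\}$.*

**Theorem 3.5.** *For the nonempty schemes of Theorem 3.4, the sets $\Omega_z$ and $\Sigma$ are given in Table 1, and $\Lambda=\mathbb Z\Omega_z$. The maximal colored cones are indexed by the $B^-$-fixed points $z$. They are*
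$$\Big(\mathbb Q_{\ge0}\langle v_\sigma:\sigma\in\Omega_z\rangle,\ \ \{\mathcal D_\sigma:\sigma\not\perp S_z\text{ or }v_\sigma\notin\mathcal V\}\Big),$$
*where $(v_\sigma)$ is the basis dual to $-\Omega_z$.*

**Table 1.** Basic weights and spherical roots of $\mathbf H_d$.

| Class | $\Omega_z$ | $\Sigma$ |
|---|---|---|
| $\alpha^\vee$ | $\Pi_d$ | $\Omega_z$ |
| $\alpha^\vee+\alpha'^\vee$, $h\le2$ | $\{\alpha+\alpha'\}\cup\Pi_d$ | $\Omega_z$ |
| $\alpha^\vee+\alpha'^\vee+\alpha''^\vee$, $h\le2$ | $\{\alpha,\alpha',\alpha''\}\cup\Pi_d$ | $\Omega_z$ |
| $B_3$: $\alpha_1^\vee+\alpha_3^\vee$ | $\alpha_1+\alpha_3,\ \alpha_2,\ \alpha_2+\alpha_3$ | $\alpha_1,\alpha_2,\alpha_3$ |
| $B_r$, $r\ge4$: $\alpha_1^\vee+\alpha_r^\vee$ | $\alpha_1+\alpha_r,\ \pi,\ \pi+\alpha_r,\ \alpha_{r-1}+\alpha_r$ | $\alpha_1,\ \pi-\alpha_{r-1},\ \alpha_{r-1},\ \alpha_r$ |
| $F_4$: $\alpha_1^\vee+\alpha_4^\vee$ | $\alpha_1+\alpha_4,\ \alpha_2+\alpha_3,\ \alpha_2+2\alpha_3,\ \alpha_2+2\alpha_3+\alpha_4$ | $\alpha_1,\alpha_2,\alpha_3,\alpha_4$ |
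| $G_2$: $\alpha_1^\vee+\alpha'^\vee$ | $\{\alpha_1+\alpha',\ \alpha_1+\alpha_2,\ 2\alpha_1+\alpha_2\}\cup\Pi_{\alpha'^\vee}$ | $\{\alpha_1,\alpha_2,\alpha'\}\cup\Pi_{\alpha'^\vee}$ |
| $2\alpha^\vee$, at $z_b$ | $2b,\ 4b+2\alpha$, and $\mu_{a,i}-ib$ for $(a,i)\ne(b,1)$ | $2\alpha$, all $2a$, all $\gamma_{a,i+1}-\gamma_{a,i}$ |

The four rows labeled by a Dynkin type are the classes in case (3) with $h(d)=3$. The numbering refers to a subdiagram of that type whose nodes outside $I_d$ form a component of $S_L$, and $\pi=\alpha_2+\dots+\alpha_{r-1}$. In the $G_2$ row, $\alpha'$ lies in another simple factor. In the last row, $a$ runs through $N(\alpha)$.

## 4 Geometry of Curves

### 4.1 Principal Parts

Put $F=\mathbb C(\mathbb P^1)$, and let $\mathcal O_x\subset F$ be the local ring at $x$.

**Lemma 4.1.** *Let $x_1,\dots,x_s,x_\infty\in\mathbb P^1$ be distinct, and let $g_1,\dots,g_s\in U(F)$. There is a unique $f\in U(F)$, regular outside $x_1,\dots,x_s$, such that $f(x_\infty)=1$ and $f\in U(\mathcal O_{x_j})g_j$ for all $j$. It depends algebraically on the data.*

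*Proof.* For two solutions $f,f'$, the quotient $f'f^{-1}$ is regular on $\mathbb P^1$, hence equal to $1$.

We prove existence for every unipotent group, by induction on the dimension. Choose a central subgroup $A\simeq\mathbb G_a$ and a section of the morphism of varieties $U\to U/A$ that preserves $1$. Lift a solution for $U/A$ to $f'\in U(F)$ by this section. Then $f'=u_jg_jc_j$ with $u_j\in U(\mathcal O_{x_j})$ and $c_j\in A(F)=F$.

Let $c\in F$ vanish at $x_\infty$, have the same polar part as $c_j$ at each $x_j$, and have no other poles. Then $f=f'c^{-1}$ is a solution. Each step is algebraic in families. ∎

Let $\widetilde{\mathcal M}$ parametrize the maps in $\mathcal M_{0,m}(X,d)$ that meet $\sum D_\alpha$ at $|d|$ distinct unmarked points, together with a numbering of the points over each $D_\alpha$. By Kleiman's transversality theorem, the $LU$-equivariant map $\widetilde{\mathcal M}\to\mathcal M_{0,m}(X,d)$ is dominant. It has finite fibers.

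**Proposition 4.2.** *For $n\ge2$, the variety $\widetilde{\mathcal M}$ is irreducible of dimension $\dim X+\dim Y_d+n-3$. There is an $L$-equivariant isomorphism*
$$\mathbb C(\widetilde{\mathcal M})^U\simeq\begin{cases}\mathbb C(\mathcal M_{0,n}\times Y_d)&\text{if }n\ge3,\\ \mathbb C(Y_d)^{\mathbb C^\times}&\text{if }n=2.\end{cases}$$

*Proof.* A map $\mathbb P^1\to X$ meeting the open cell is an element $f\in U(F)$. The equations of the $D_\alpha$ are $U$-invariant, so the multiplicity of $f^*D_\alpha$ at $x$ depends only on the coset $U(\mathcal O_x)f$. Let $\mathcal P_\alpha(x)$ be the set of cosets for which this multiplicity is $1$ for $\alpha$ and $0$ for the other elements of $I$.

Fix $x_\infty\ne x$. Lemma 4.1 with $s=1$ identifies $\mathcal P_\alpha(x)$ with the set of parametrized lines $f$ of class $\alpha^\vee$ such that $f(x_\infty)=o$ and $f(x)\in D_\alpha$. Each line in $\mathcal K_\alpha$ meets $D_\alpha$ exactly once, away from $o$. Taking the derivative at $x_\infty$ therefore identifies $\mathcal P_\alpha(x)$ with the complement of the zero section in $\widehat{\mathcal K}_\alpha$.

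Now fix the $n$ distinguished points on $\mathbb P^1$, where $x_j$ is to lie over $D_{\alpha(j)}$ for $j\le|d|$. Evaluation at a further point $x_\infty$ splits off a factor $U$ from the space of such maps. By Lemma 4.1, the remaining factor is $\prod_j\mathcal P_{\alpha(j)}(x_j)$. These identifications are algebraic in both directions, also as the points move, and they are $L$-equivariant by uniqueness.

If $n\ge3$, put the first three points at $0,1,2$ and take $x_\infty=\infty$. This gives the assertion.

If $n=2$, we must still divide by the group $\mathbb C^\times$ of automorphisms fixing the two points. To identify each $\mathcal P_{\alpha(j)}(x_j)$, use the other distinguished point as base point. Then $\mathbb C^\times$ scales the derivatives with weights $1$ and $-1$, as required. ∎

*Proof of Theorem 3.2.* A generically finite dominant $B$-equivariant map preserves the transcendence degree of the field of $B$-invariants. Take $B_L$-invariants in Proposition 4.2, and apply Lemma 2.2 to the action of $L$, or of $L\times\mathbb C^\times$, on $Y_d$. ∎

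### 4.2 Spherical Classes

Formula (1) gives a decomposition
$$V_d=\bigoplus_\alpha\mathbb C_\alpha^{\,d_\alpha}\oplus V^0,\qquad V^0=\bigoplus_\Gamma V_\Gamma.$$
Here $\Gamma$ runs through the components of $S_L$, and $V_\Gamma$ collects the terms with $\delta$ supported on $\Gamma$. The simple factors of $M$ supported on $\Gamma$ act trivially on the other summands.

Call an $M$-module *standard* with lowest weight $\sigma$ if its weights have multiplicity one, and every other weight has the form $s_\gamma\sigma=\sigma+\gamma$ for a positive root $\gamma$ of $M$. Characters are standard. In a standard module, the general orbit of the maximal unipotent subgroup is an affine hyperplane. Its algebra of invariants is therefore generated by the coordinate of weight $-\sigma$.

For multiplicity-free $d$, the *pattern* of $\Gamma$ is the list of nonzero numbers $k_\alpha(\theta)$, $\alpha\in I_d$, where $\theta$ is the highest root of $\Gamma$. Thus $h(d)$ is the largest sum of a pattern.

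**Lemma 4.3.** *Let $d$ be multiplicity-free. The possible patterns, and the corresponding modules, are as follows.*

1. *Empty or $(1)$: $V_\Gamma=0$.*
2. *$(1,1)$: $V_\Gamma$ is standard, with lowest weight $\pi_{\alpha\alpha'}$.*
3. *$(2)$: $V_\Gamma$ is standard, with lowest weight $\varepsilon_\alpha$.*
4. *$(3)$ or $(1,2)$: $V_\Gamma$ is a sum of standard modules, at most one of which is not a character. Their lowest weights are*
   - *$\alpha_1+\alpha_2$ and $2\alpha_1+\alpha_2$ in type $G_2$;*
   - *$\pi$ and $\pi+\alpha_r$ in type $B_r$, together with $\alpha_{r-1}+\alpha_r$ if $r\ge4$;*
   - *$\alpha_2+\alpha_3$, $\alpha_2+2\alpha_3$ and $\alpha_2+2\alpha_3+\alpha_4$ in type $F_4$.*
5. *$(1,1,1)$: $V_\Gamma$ contains the same character twice.*

*Proof.* Let $\Delta$ be the diagram formed by $\Gamma$ and its neighbors in $I_d$. These neighbors are leaves of $\Delta$, so there are at most three. If some entry of the pattern is at least $2$, then $\Delta$ is a path, the corresponding leaf is short, and $\Gamma$ contains a long simple root. This leaves only the listed patterns. Assertion (1) is immediate from formula (1).

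(2) The weights are the roots $\delta$ with $k_\alpha(\delta)=k_{\alpha'}(\delta)=1$, each occurring once. The lowest is $\pi=\pi_{\alpha\alpha'}$. If $\Delta$ is a path, both ends of $\Gamma$ have coefficient $1$ in $\theta$. Then $\Gamma$ has type $A$, and $\pi$ is the only weight.

Otherwise $\Delta$ is simply laced. With roots of squared length $2$, we have
$$0<\|\alpha+\alpha'+\pi+\delta\|^2=2(\pi,\delta).$$
So $(\pi,\delta)=1$ for $\delta\ne\pi$, and $\delta-\pi$ is a positive root of $M$.

(3) The weights are $\delta+\alpha$ with $k_\alpha(\delta)=2$. The pair $(\Delta,\alpha)$ is $(B_r,\alpha_r)$, $(C_r,\alpha_1)$ or $(F_4,\alpha_4)$. In the usual coordinates, the weights are $e_1,\dots,e_{r-1}$ in the first case and $e_1+e_2$ in the second. In the third they are $\alpha_4+e_i+e_j$ with $i<j\le3$, in the coordinates of $\Gamma=B_3$. Each module is standard with lowest weight $\varepsilon_\alpha$.

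(4) The pattern $(3)$ means $\Delta=G_2$. The pattern $(1,2)$ means that $\Delta$ is $B_r$ with $r\ge3$ or $F_4$, with both ends in $I_d$. For $G_2$ and $F_4$ we have $S_M\cap\Gamma=\emptyset$, and formula (1) gives the listed characters. For $B_r$ it gives the characters $e_2-e_r$ and $e_2$, and the standard module with weights $e_3,\dots,e_{r-1}$.

(5) Here $\Gamma$ is a diagram of type $D$ or $E$ with its three leaves removed. It is a path whose ends are adjacent to $I_d$, so $\theta\perp S_M$. The maximal weight $\theta$ of $V_\Gamma$ has multiplicity two. ∎

*Proof of Theorem 3.3.* By Theorem 3.2 we need $n\le3$. The case $n=1$ follows from the case $|d|=m=1$ by forgetting the point. Note that a module with a repeated simple summand is not spherical.

Suppose that some $d_\alpha\ge2$. If $n=3$, then $\mathbb C_\alpha$ is a repeated summand. If $n=2$, then $d=2\alpha^\vee$. When $\alpha$ is exposed, the weights $\delta+\alpha$ in formula (1) give a repeated summand, on which $\mathbb C^\times$ acts trivially. When $\alpha$ is not exposed, $V_d=\mathbb C_\alpha^2\oplus\bigoplus_aW_a$. This is spherical under $M\times\mathbb C^\times$ by Theorem 3.1.

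Now let $d$ be multiplicity-free. The pattern $(1,1,1)$ forces $|d|=h(d)=3$ and excludes sphericality, so assume that it does not occur. By Lemma 4.3, $V_d$ is spherical exactly when the lowest weights of its summands are linearly independent.

Let $\Omega^0$ be the set of lowest weights of $V^0$. Restricting a linear combination to each $\Gamma$ shows that $\Omega^0$ is linearly independent. It also shows that $\mathbb Q\Omega^0\cap\mathbb QI$ is spanned by the exposed roots attached to components of pattern $(3)$ or $(1,2)$.

If $n=3$, we need $I_d\cup\Omega^0$ to be independent, which means $h(d)\le2$. If $|d|=m=1$, the factor $\mathbb C^\times$ makes the weights independent in all cases. If $|d|=2$ and $m=0$, we need $\alpha+\alpha'\notin\mathbb Q\Omega^0$. In the pattern $(1,2)$ one of $\alpha,\alpha'$ is long, so this condition fails only when two components have pattern $(3)$. ∎

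### 4.3 Singular and Irrational Curves

**Proposition 4.4.** *Let $C\subset X$ be an integral curve with stabilizer $H$. If $G/H$ is spherical, then $C$ is smooth and rational.*

*Proof.* The spherical subgroup $H^\circ$ has finitely many orbits on $X$, so it acts nontrivially on $C$. Hence the normalization of $C$ is a map $f:\mathbb P^1\to C$. Suppose that $C$ is singular. Then $H^\circ$ fixes a point $x\in\mathbb P^1$ over a singular point, and no coefficient of the class $d$ of $C$ equals $1$. Choose $\alpha$ with $d_\alpha\ge2$.

The equation $p$ of $D_\alpha$ is a highest weight vector of the fundamental module $E=H^0(X,\mathcal O(D_\alpha))$. Put $q=s_\alpha p$. The pencil $\langle p,q\rangle$ is $P_\alpha$-stable, and its base locus has codimension at least two.

Replace $C$ by a general translate. Then $\varphi=[p:q]\circ f$ has degree $d_\alpha$, and $BH$ is open in $G$. So $A=(H\cap P_\alpha)^\circ$ has a dense orbit on $B\backslash P_\alpha$. It therefore acts nontrivially on the target of $\varphi$, and hence on the source, where it fixes at most two points.

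The group $A$ fixes $x$, the ramification points of $\varphi$, and the points of $f^{-1}(D_{\alpha'})$ for $\alpha'\ne\alpha$. By Riemann–Hurwitz, $\varphi$ is totally ramified at exactly two points, one of which is $x$. Each $f^{-1}(D_{\alpha'})$ consists of $d_{\alpha'}\ne1$ points other than $x$, so $d_{\alpha'}=0$. Thus $E$ embeds $C$.

Put $y=f(x)$. The contraction $\iota_y(p\wedge q)$ is the member of the pencil through $y$, and its pullback vanishes to order $d_\alpha$ at $x$. This holds for all general translates of $C$. Hence, if $E'\subset\bigwedge^2E$ is the $G$-span of $p\wedge q$, the pullback of every element of $\iota_yE'$ vanishes to order at least $d_\alpha$ at $x$.

But $\iota_yE'$ is the whole hyperplane of sections vanishing at $y$. Indeed, for $y=o$ it is a $B^-$-module containing $q$, and $q$ generates that hyperplane. So $f^*E$ has dimension two and $C$ is a line, a contradiction. ∎

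The smooth rational curves of class $d$ form an open subset of both $\operatorname{Hilb}(X)$ and $\mathcal M_{0,0}(X,d)$. The classification in the Main Theorem therefore follows from Proposition 4.4 and Theorem 3.3.

### 4.4 Borel-Fixed Curves

We now prove Theorem 3.4 and compute $\Omega_z$. Every nonempty closed $G$-stable subset of $\mathbf H_d$ contains a $B^-$-fixed point, so smoothness and connectedness can be checked at those points.

*Multiplicity-free classes.* A fixed subscheme has fundamental cycle $\sum_{\alpha\in I_d}\ell_\alpha$. It contains the reduced union $C$ of these lines, and $\chi(\mathcal O_C)=1$, so it equals $C$. Put $z=[C]$.

If $|d|=1$, Lemma 2.1 gives smoothness and $V_z\simeq V^0$ as $M$-modules. For the pattern $(3)$, the two characters combine into the standard module of the $SL_2$ of $\alpha$. In every case $\Omega_z=\Pi_d$.

If $|d|=2$ or $3$, consider the $T$-equivariant exact sequence
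$$0\to\mathcal T_C\to TX|_C\to\mathcal N_{C/X}\to\mathcal T^1_C\to0.$$
Here $\mathcal T_C=\bigoplus T\ell_\alpha(-o)$ has no $H^1$. Neither has $TX|_C$, since it is globally generated and $H^1(\mathcal O_C)=0$. So the sequence remains exact on global sections.

For a node, $\mathcal T^1_C$ is a line of weight $\alpha+\alpha'$. Three lines are formally isomorphic at $o$ to the coordinate axes, with ideal $(x_1x_2,x_1x_3,x_2x_3)$. A first-order deformation perturbs $x_ix_j$ by an element of $(x_i,x_j)$. Coordinate changes remove all terms of degree at least two, and three of the six linear terms. What remains has weights $\alpha,\alpha',\alpha''$.

Evaluating sections of $TX|_C$ at $o$, we obtain an isomorphism of $T$-modules
$$T_z\mathbf H_d\simeq T_oX\oplus\bigoplus_{\alpha\in I_d}T_{\ell_\alpha}\mathcal K_\alpha\oplus H^0(\mathcal T^1_C).$$
By Proposition 4.2, its dimension equals that of $\mathcal M_{0,0}(X,d)$. All maps of class $d$ are embeddings, and the closure of their locus contains the unique fixed point $z$. Hence $\mathbf H_d$ is smooth and irreducible. Moreover $V_z\simeq H^0(\mathcal T^1_C)\oplus V^0$, so
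$$\Omega_z=\{\alpha+\alpha'\}\cup\Omega^0\quad\text{or}\quad\Omega_z=\{\alpha,\alpha',\alpha''\}\cup\Omega^0.$$
With Lemma 4.3, this gives the entries of Table 1.

*The class $2\alpha^\vee$.* Let $C\in\mathbf H_d$ be supported on $\ell_\alpha$. Removing its embedded points leaves a double structure defined by a line subbundle $A\subset\mathcal N$, with Euler characteristic $2-\deg A$. Since $\deg A\le1$, there are no embedded points and $A\simeq\mathcal O(1)$.

These curves are therefore parametrized by $\mathbb P(W)$, where $W=H^0(\mathcal N(-o))=\bigoplus_aW_a$. The fixed points are the lowest weight lines $z_b=[\mathfrak g_b]$. So $\mathbf H_d$ is empty if $W=0$, and connected otherwise. The subbundle defining $z_b$ comes from the string $b,b+\alpha$ and is stable under the $SL_2$ of $\alpha$. This gives $S_{z_b}$.

The curve $C$ is a local complete intersection, and there are exact sequences
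$$0\to\mathcal N/A\to\mathcal N_{C/X}|_{\ell_\alpha}\to A^2\to0,$$
$$0\to\mathcal N_{C/X}|_{\ell_\alpha}\otimes A^{-1}\to\mathcal N_{C/X}\to\mathcal N_{C/X}|_{\ell_\alpha}\to0.$$
Thus $\mathcal N_{C/X}$ is filtered by $(\mathcal N/A)\otimes A^{-1}$, $A$, $\mathcal N/A$ and $A^2$. None of these has $H^1$, so $\mathbf H_d$ is smooth. By Proposition 4.2, double covers of lines have codimension $\dim W$ in $\mathcal M_{0,0}(X,d)$. Hence smooth conics exist when $W\ne0$.

The same filtration gives an isomorphism of $T$-modules
$$T_{z_b}\mathbf H_d\simeq H^0(\mathcal N)\oplus T_{z_b}\mathbb P(W)\oplus H^0(A^2).$$
Since $\alpha$ is not exposed, the first summand is the tangent space to the $G$-orbit of $\ell_\alpha$. Hence $V_{z_b}=V'\oplus H^0(A^2)$, where $V'$ is the normal space to $Mz_b$ in $\mathbb P(W)$. The $SL_2$ of $\alpha$ acts trivially on $V'$, and the other simple factors of $M_{z_b}$ act trivially on $H^0(A^2)$.

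The module $H^0(A^2)\simeq S^2\mathbb C^2$ has weights $2b,\ 2b+\alpha,\ 2b+2\alpha$. Its basic weights are $2b$ and $4b+2\alpha$. The Borel eigenfunctions on $\mathbb P(W)$ that are regular at $z_b$ are the monomials in the $f_{a,i}/f_{b,1}^{\,i}$. By Lemma 2.2, the basic weights of $V'$ are therefore $\mu_{a,i}-ib$ for $(a,i)\ne(b,1)$. ∎

## 5 Computation of Colored Fans

By Lemma 2.2 and Section 4.4, it remains only to find $\Sigma$ in order to prove Theorem 3.5. The elements proposed in Table 1 are primitive in $\mathbb Z\Omega_z$, so it suffices to determine the cone $\mathbb Q_{\ge0}\Sigma$.

### 5.1 Multiplicity-Free Classes of Height at Most Two, and Lines

We begin with two observations that hold for all the multiplicity-free classes in Table 1. Since $\mathbf H_d$ is complete and has one closed orbit, (S1) gives
$$\Omega_z\subset\mathbb Q_{\ge0}\Sigma\subset\mathbb Q\Lambda\cap\mathbb Q_{\ge0}S.\tag{2}$$
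For lines the rank is at most one, so this already proves $\Sigma=\Omega_z$.

**Lemma 5.1.** *If $|d|=2$ or $3$, then $v_\sigma\in\mathcal V$ for every $\sigma\in\Omega_z\setminus\Omega^0$.*

*Proof.* The unions of concurrent lines form a $G$-stable subvariety $Y'\subset\mathbf H_d$, the bijective image of $G\times^P\prod_{\alpha\in I_d}\mathcal K_\alpha$. By Lemma 2.2, its weight lattice is $\mathbb Z\Omega^0$. By (S4), every $G$-stable prime divisor containing $Y'$ is some $\mathcal D_\sigma$ with $\sigma\notin\Omega^0$. It therefore suffices to find one such divisor if $|d|=2$, and three if $|d|=3$.

If $|d|=2$, take $Y'$ itself. If $|d|=3$ and $\alpha\in I_d$, consider the unions of a smooth rational curve of class $d-\alpha^\vee$ with a line of class $\alpha^\vee$ meeting it. By Proposition 4.2, the closure of this locus is a prime divisor. The three divisors obtained in this way are distinct.

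Each of them contains $Y'$. Indeed, given three concurrent lines, smooth the two of total class $d-\alpha^\vee$ by Theorem 3.4, and let a point of the smoothing tend to the node. By homogeneity the third line can be moved along with this point. The limit in $\mathbf H_d$ contains the three lines and has $\chi=1$, so it is their union. ∎

Suppose now that $h(d)\le2$. By Lemma 4.3, each $\sigma\in\Omega^0=\Pi_d$ is the only element of $\Omega_z$ whose support meets its component $\Gamma$. So $\sigma$ has nonnegative coefficient in every element of $\mathbb Q\Lambda\cap\mathbb Q_{\ge0}S$, and $v_\sigma\in\mathcal V$. Together with Lemma 5.1 and (2), this gives $\Sigma=\Omega_z$.

### 5.2 Multiplicity-Free Conics of Height Three

Let $d=\alpha^\vee+\alpha'^\vee$ with $h(d)=3$, where $\alpha$ is the exposed root attached to the component of pattern $(3)$ or $(1,2)$. Let $\Sigma'$ be the set proposed in Table 1. It is a basis of $\Lambda$.

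In types $B$ and $F_4$, the elements of $\Sigma'$ have disjoint supports, so $\Sigma\subset\mathbb Q_{\ge0}\Sigma'$ by (2). In type $G_2$, supports give the nonnegativity of every coordinate except possibly that of $\alpha'$. That coordinate is $-v_{\alpha+\alpha'}$, so Lemma 5.1 gives the same inclusion.

We turn to the opposite inclusion. The roots $\alpha,\alpha'$ are orthogonal, and $\alpha\in\Lambda$. By (S3), no spherical root has support $\{\alpha,\alpha'\}$. Since $\alpha+\alpha'\in\mathbb Q_{\ge0}\Sigma$, both $\alpha$ and $\alpha'$ lie in $\mathbb Q_{\ge0}\Sigma$. Together with (2), this settles type $B_3$.

In the remaining cases, Proposition 4.2 embeds $\mathbb C(\mathcal K_\alpha\times\mathcal K_{\alpha'})$ in $\mathbb C(\mathbf H_d)^U$, and $G$-invariant valuations restrict to $L$-invariant ones. By Lemma 2.3, it suffices to exhibit the missing elements of $\Sigma'$ as tails on an equivariant image of this product, or on a stable subvariety of such an image. We use the tangent maps $\mathcal K_\alpha\to\mathbb P(T_oX)$. Note that a nonzero equivariant bilinear product of two covariants, all with values in simple modules, gives a tail. This tail is the lowest weight of the target minus the lowest weights of the two factors.

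*Type $G_2$.* Here $\mathcal K_\alpha$ is the smooth quadric of lines through a point of $Q^5$. Under the $SL_2$ of $\alpha_2$, its linear span is $\mathbb C^2\oplus\mathbb C\oplus\mathbb C^2$. The determinant of the two $\mathbb C^2$-components is a form of rank four, so it does not vanish on the quadric. It gives the tail $\alpha_2$. The set $\Pi_{\alpha'^\vee}$ is covered by (2).

*Type $B_r$, $r\ge4$.* Let $E$ be the module with weights $e_2,\dots,e_r$. The variety $\mathcal K_{\alpha'}$ maps onto $\mathbb P(E^*)$. The variety $\mathcal K_\alpha$ parametrizes the lines through a point of a spinor variety, so it is
$$\operatorname{Gr}(2,E\oplus\mathbb C)\subset\mathbb P\big(E\oplus\textstyle\bigwedge^2E\big).$$
Its general point is $(v,\omega)$ with $\omega=v\wedge w\ne0$. For general $\phi\in E^*$, the vector $u=\iota_\phi\omega$ satisfies $u\wedge v\ne0$. The product $\iota_\phi\omega$ gives the tail $e_2-e_{r-1}=\pi-\alpha_{r-1}$. The product $u\wedge v$ gives $e_{r-1}-e_r=\alpha_{r-1}$.

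*Type $F_4$.* The derived group of $L$ is $Sp_4$, and the closed orbit in $\mathcal K_\alpha\times\mathcal K_{\alpha'}$ is $\mathbb P^3\times LG(2,4)$. Let $(v,\omega)\in\mathbb C^4\times\bigwedge^2_0\mathbb C^4$ represent a general point. Put $u=\iota_v\omega$, using the symplectic form. Then $u\wedge v$ is nonzero and represents a Lagrangian plane different from that of $\omega$. The product $u\wedge v\in\bigwedge^2_0\mathbb C^4$ gives the short simple root $\alpha_3$ as a tail. The nonzero product $(u\wedge v)\wedge\omega\in\bigwedge^2(\bigwedge^2_0\mathbb C^4)$ gives the long simple root $\alpha_2$.

Thus $\Sigma=\Sigma'$ in all four rows.

### 5.3 The Class $2\alpha^\vee$

Let $\Sigma'$ be the set in the last row of Table 1. It is a basis of $\mathbb Q\Lambda$. Write $x\in\mathbb Q\Lambda\cap\mathbb Q_{\ge0}S$ as
$$x=t\alpha+\sum_a\Big(t_a\,a+\sum_{i<r_a}t_{a,i}(\gamma_{a,i+1}-\gamma_{a,i})\Big).$$
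The numbers $t$ and $t_a$ are the coefficients of the simple roots $\alpha$ and $a$, so they are nonnegative. The rest of $x$ lies in $\mathbb Q_{\ge0}S_M$. Its scalar product with the $M$-dominant weight $-\mu_{a,i}$ is $t_{a,i}\|a\|^2$, so $t_{a,i}\ge0$. Hence $\Sigma\subset\mathbb Q_{\ge0}\Sigma'$.

Conversely, let $v\in\mathcal V$. By (S1), $v$ lies in the cone of some $z_b$. It is then nonpositive on $2b$ and on each $a-b$, hence on each $a\in N(\alpha)$. Restricting $v$ to the function field of the summand $S^2\mathbb C^2$ of $V_{z_b}$, we get $\langle v,2\alpha\rangle\le0$, since the discriminant gives the tail $2\alpha$.

Finally, extend $v$ to an $L$-invariant valuation of $\mathbb C(\widetilde{\mathcal M})$, and restrict it to $\mathbb C(\mathcal K_\alpha\times\mathcal K_\alpha)$ by Proposition 4.2. By Lemma 2.1, $\mathcal K_\alpha$ is $L$-homogeneous, with open cell the vector group $W$. The difference map $W\times W\to W$ is $M$-equivariant and invariant under this vector group. So we obtain an $M$-invariant valuation of $\mathbb C(W)$, which agrees with $v$ on their common weights. Theorem 3.1 now gives $\langle v,\gamma_{a,i+1}-\gamma_{a,i}\rangle\le0$.

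Hence $\Sigma=\Sigma'$. This completes the proofs of Theorem 3.5 and of the Main Theorem. ∎

**Remark 5.2.** For $d=2\alpha^\vee$ no spherical root is simple, so each simple root moves at most one color. By the proof of Lemma 2.2, a color $\mathcal D_\sigma$ is then the one moved by any $\gamma\in S_{z_b}$ not orthogonal to $\sigma$. This identifies the colors shared by different cones.

For example, take the adjoint variety of type $E_6$, $E_7$, $E_8$ or $F_4$. Then $N(\alpha)=\{b\}$ and $r_b=3$. The spherical roots are
$$\sigma_1=\gamma_{b,3}-\gamma_{b,2},\quad\sigma_2=\gamma_{b,2}-\gamma_{b,1},\quad\sigma_3=2b,\quad\sigma_4=2\alpha,$$
and $\Omega_{z_b}=\{\sigma_1+2\sigma_2,\ \sigma_2,\ \sigma_3,\ 2\sigma_3+\sigma_4\}$. This recovers the corresponding row of [Kw, Table 3].

## 6 Applications

### 6.1 Orbits and Wonderful Varieties

A smooth complete spherical variety is *wonderful* if it has a single closed orbit and no color contains that orbit.

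**Corollary 6.1.** *Let $d$ be multiplicity-free with $|d|\le3$. If $h(d)\le2$, then $\mathbf H_d$ has exactly $2^{|\Sigma|}$ orbits. If all simple factors of $G$ have type $A$ or $C$, then $h(d)\le2$ always holds and $\mathbf H_d$ is wonderful.*

*Proof.* Since $\Sigma=\Omega_z$, the maximal cone is the simplicial cone $\mathcal V$, and (S1) gives the count. In types $A$ and $C$, only the patterns of Lemma 4.3(1)–(3) occur, and each $V_\Gamma$ has dimension at most one. So all basic weights are orthogonal to $S_z$, and the maximal cone has no colors. ∎

For example, on the adjoint variety of type $A_r$ with $r\ge3$, the conics of class $\alpha_1^\vee+\alpha_r^\vee$ form a wonderful variety with four orbits. Its spherical roots are $\alpha_1+\alpha_r$ and $\alpha_2+\dots+\alpha_{r-1}$.

### 6.2 Chow Varieties

For $\mathbf H_d$ as in Theorem 3.5, let $\mathbf C_d$ be the normalization of its image in the Chow variety.

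**Corollary 6.2.** *If $d$ is multiplicity-free, then $\mathbf C_d\simeq\mathbf H_d$. If $d=2\alpha^\vee$, then $\mathbf C_d$ has one closed orbit. The colors containing that orbit are those moved by a root of $S_M\cup\{\alpha\}$, and its cone is generated by these colors and $\mathcal V$.*

*Proof.* The cycle map $\mathbf H_d\to\mathbf C_d$ is birational. In the first case, the fiber through the unique $B^-$-fixed point is a single point. By semicontinuity the map is finite, hence an isomorphism.

In the second case, $\mathbb P(W)$ is contracted to a point. So the only closed orbit is $G/\operatorname{Stab}_G(\ell_\alpha)$. By the local structure theorem, the simple roots that move a color not containing this orbit are exactly those outside $S_M\cup\{\alpha\}$. Each simple root moves at most one color, by Remark 5.2, and this determines the colors. Completeness then determines the cone, by (S1). ∎
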